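\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,wrapfig}
\usepackage{enumitem}

\newcommand{\dLCHP}{\ensuremath{\mathsf{dL}_{\mathrm{CHP}}}}
\newcommand{\US}{\textsf{US}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\CN}{\mathsf{CN}}
\newcommand{\Al}{\mathsf{Al}}
\newcommand{\VR}{V_{\mathbb R}}
\newcommand{\VT}{V_{\mathcal T}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\pc}[2]{a(\!|#1,#2|\!)}
\newcommand{\pr}{{\downarrow}}
\newcommand{\push}{{\Downarrow}}
\newcommand{\dots@}{}
\newcommand{\ph}{\bar\bullet}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{A Short Soundness Proof of Uniform Substitution for Communicating
Hybrid Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Soundness Proof of Uniform Substitution}
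\institute{}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Brieger, Mitsch, and Platzer
that uniform substitution is sound for \dLCHP, the dynamic logic of
communicating hybrid programs. Their proof compares states by variables and
projected communication histories, and needs a coincidence lemma that rebuilds
histories channel by channel. Here, two states are instead identified when no
admissible replacement can tell them apart. Writing a tabooed variable or
channel respects this equivalence by the definition of free variables and
accessed channels, and the substitution lemma follows by one induction along
the substitution algorithm. The proof makes explicit three provisos that the
original argument takes for granted. Counterexamples show that the rule is
unsound if any one of them is omitted.
\end{abstract}

\section{Introduction}

\begin{wrapfigure}[6]{r}{.3\textwidth}
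\vspace*{-2.5em}
\[ \frac{\phi}{\sigma(\phi)}\ \US \]
\vspace*{-1.5em}
\caption{The uniform substitution rule.}
\label{fig:rule}
\end{wrapfigure}

A prover based on uniform substitution obtains the instances of its axioms from
the rule in Fig.\,\ref{fig:rule}, so all of its results depend on the soundness
of that rule. Brieger, Mitsch, and Platzer~\cite{BMP} extend the rule to the
\emph{dynamic logic of communicating hybrid programs} \dLCHP~\cite{dLCHP}, and
its soundness is their main theorem~\cite[Sect.\,3.2]{BMP}. Their algorithm
traverses $\phi$, collects the variables and channels written so far in a
\emph{taboo}~$U$, and refuses any replacement that depends on~$U$.

The original proof shows that evaluation stays among the
\emph{$U$-variations} of the initial state, the states that agree with it once
the variables and channels in $U$ are erased. It must then show that a
replacement has the same value in any two variations. This coincidence lemma
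takes a double induction over sets of variables and channels, supported by an
induction that reconstructs traces. Further lemmas track variations and
synchronization through programs, and two lexicographic inductions finish the
argument. The present proof rests on two observations.

\begin{enumerate}[label=(O \Roman*),leftmargin=*]
\item\label{o:equiv}
Arbitrary variations never need to be compared. Evaluation moves between states
by setting variables and appending events, and such changes are the ones by
which free variables and accessed channels are \emph{defined}. So the invariant
can be the desired conclusion itself, that no expression permitted by $U$ has
changed its value.
\item\label{o:rec}
The algorithm and the semantics follow the same recursion. Once the meaning of
a program in a state is its set of runs from that state, terms, formulas, and
programs satisfy one and the same equation. For most constructs, it suffices to
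list the states in which their parts are evaluated.
\end{enumerate}

By \ref{o:equiv}, variations, trace reconstruction, and communication-aware
coincidence drop out of the proof. By \ref{o:rec}, a single substitution lemma
with four cases remains, and it needs no order on substitutions. No lemma
of~\cite{BMP} is assumed.

Read literally, the theorem in~\cite{BMP} is false (Section~\ref{sec:clashes}).
It is proved here for the whole logic, with the exact semantic notions of free
and bound variables, under three provisos that its original proof takes for
granted.

\begin{enumerate}[label=(P \Roman*),leftmargin=*]
\item\label{p:ode}
The variables that a differential equation evolves are taboo inside it.
\item\label{p:sync}
Substitution does not change which parallel component synchronizes on a
channel, if one of the resulting components can write that channel.
\item\label{p:smooth}
Real-valued function symbols have smooth replacements.
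\end{enumerate}

Proviso \ref{p:ode} corrects an evident misprint. Proviso \ref{p:sync} holds
automatically when the channel check of~\cite{BMP} uses the syntactic channel
sets proposed there for implementations. Proviso \ref{p:smooth} holds, for
example, for all polynomial replacements.

\section{Dynamic Logic of Communicating Hybrid Programs}

This section fixes notation for the logic of~\cite{BMP} and then introduces
the equivalence of states behind \ref{o:equiv}.

\subsection{Syntax}

The variables $z\in V$ are real ($x,y\in\VR$), integer, or trace variables
($h\in\VT$). Each $x\in\VR$ has a differential symbol $x'\in\VR$, and
$\mu\in\VR$ is the global time. Channels are $\ch\in\Omega$. Sets
$Y\subseteq\Omega$ and $\bar z\subseteq\VR\cup\VT$ are finite or cofinite in
each sort.

\begin{definition}[Expressions]
Terms, programs, and formulas are given by
\begin{align*}
e &::= z \mid f(Y,\bar e) \mid \mathit{op}(\bar e) \mid (\theta)'\\
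\alpha,\beta &::= \pc{Y}{\bar z} \mid x:=\theta \mid x:=* \mid {?\chi}
   \mid \{x'=\theta\,\&\,\chi\} \mid \ch(h)!\theta \mid \ch(h)?x\\
 &\qquad \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^*
   \mid \alpha\parallel\beta\\
\phi,\psi,A,C &::= e_1\sim e_2 \mid p(Y,\bar e) \mid \neg\phi
   \mid \phi\wedge\psi \mid \forall z\,\phi \mid [\alpha]\psi
   \mid [\alpha]_{\{A,C\}}\psi
\end{align*}
Parallel composition is well-formed if
$\BV(\alpha)\cap\BV(\beta)\subseteq\{\mu,\mu'\}\cup\VT$
(Def.\,\ref{def:static}).
\end{definition}

Terms have sort real, integer, channel, or trace, and $\bar e$ is a finite
tuple. The operators $\mathit{op}$ and relations $\sim$ have a fixed meaning.
They include literals, arithmetic, and the operations on traces. The letters
$\theta$ and $\chi$ range over polynomials in $\VR$ and first-order formulas of
real arithmetic, which may contain symbols standing for such polynomials and
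formulas. The annotation of a program constant $\pc{Y}{\bar z}$ is part of the
symbol, which is often abbreviated to~$a$. The \emph{alphabet} $\Al(\alpha)$
consists of the channels of the send and receive statements in $\alpha$ and the
sets $Y$ of its program constants. Premises and replacements are well-formed
throughout. The additional restriction of~\cite{BMP} on the free variables of
$A$ and $C$ will not be needed.

\subsection{Semantics}

A \emph{trace} is a finite sequence of events, each with a channel, a real
value, and a timestamp.\footnote{In~\cite{BMP}, timestamps are said to increase
strictly, but traces are concatenated freely, e.g., for two sends at the same
instant. To keep concatenation total, order is here required only of runs, and
only weakly. Timestamps matter only in Lemma~\ref{lem:behavior}.}
In a \emph{recorded trace} $\tau$, each event $\langle h,\ch,d,t\rangle$ also
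names a trace variable. The prefix order is $\preceq$, and $\tau\pr Y$ keeps
the events on channels in $Y$. A \emph{state} $v$ gives each variable a value
of its sort. The state $v_z^d$ changes $z$ to $d$, the state $v\pr Y$ projects
every $v(h)$ onto $Y$, and $v\cdot\tau$ appends each event of $\tau$ to the
variable it names.

A \emph{run} $(\tau,w)$ consists of a recorded trace and either a state $w$, in
which case it is \emph{finished}, or $w=\bot$. For a set $R$ of runs, $\cl R$
adds $(\epsilon,\bot)$ and all $(\tau',\bot)$ with $\tau'\preceq\tau$ and
$(\tau,w)\in R$. A \emph{behavior} $D$ maps each state $v$ to a set
$D(v)=\cl D(v)$ of runs such that, for all $(\tau,w)\in D(v)$,
\begin{itemize}
\item $v(\mu)$, the timestamps of $\tau$, and $w(\mu)$ (if $w\ne\bot$) form a
nondecreasing sequence, and
\item $w$ is $\bot$ or differs from $v$ only on real variables.
\end{itemize}

An \emph{interpretation} $I$ maps each function or predicate symbol $s$ to a
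function $I(s)$ of the appropriate sorts, which is truth-valued for predicates.
If $I(s)$ is real-valued, it is smooth in its real arguments. Moreover,
$I(\pc{Y}{\bar z})$ is a behavior whose runs only have events on $Y$ and whose
finished runs $(\tau,w)$ from $v$ satisfy $w\cdot\tau=v$ outside $\bar z$.

\begin{definition}[Semantics]\label{def:sem}
The meaning $\sem{e}Iv$ is a value for a term, a truth value for a formula, and
a set of runs for a program. Built-in operators, relations, and connectives act
pointwise, $\sem zIv=v(z)$, and
\[
\sem{s(Y,\bar e)}Iv=I(s)\bigl(\sem{\bar e}I(v\pr Y)\bigr),\qquad
\sem{(\theta)'}Iv=\sum_{x\in\VR}v(x')\,
   \frac{\partial\sem\theta Iv}{\partial x}.
\]
For programs, with $d$ ranging over $\mathbb R$,
\begin{align*}
\sem aIv&=I(a)(v)\\
\sem{x:=\theta}Iv&=\cl\{(\epsilon,v_x^d)\mid d=\sem\theta Iv\}\\
\sem{x:=*}Iv&=\cl\{(\epsilon,v_x^d)\mid d\in\mathbb R\}\\
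\sem{?\chi}Iv&=\cl\{(\epsilon,v)\mid\sem\chi Iv\text{ is true}\}\\
\sem{\{x'=\theta\,\&\,\chi\}}Iv&=
   \cl\{(\epsilon,\xi(r))\mid\xi\text{ is a solution on }[0,r],\ r\ge0\}\\
\sem{\ch(h)!\theta}Iv&=
   \cl\{(\langle h,\ch,d,v(\mu)\rangle,v)\mid d=\sem\theta Iv\}\\
\sem{\ch(h)?x}Iv&=
   \cl\{(\langle h,\ch,d,v(\mu)\rangle,v_x^d)\mid d\in\mathbb R\}\\
\sem{\alpha\cup\beta}Iv&=\sem\alpha Iv\cup\sem\beta Iv\\
\sem{\alpha;\beta}Iv&=\{(\tau,\bot)\mid(\tau,w)\in\sem\alpha Iv\}\cup{}\\
 &\qquad\{(\tau_1\tau_2,w)\mid(\tau_1,u)\in\sem\alpha Iv,\ u\ne\bot,\
   (\tau_2,w)\in\sem\beta Iu\}\\
\sem{\alpha^*}Iv&=\textstyle\bigcup_n\sem{\alpha^n}Iv
   \quad\text{with }\alpha^0\equiv{?\true},\ \alpha^{n+1}\equiv\alpha;\alpha^n.
\end{align*}
A solution has $\xi(0)=v$ outside $\{x',\mu'\}$. Each state $\xi(t)$ equals $v$
outside $\{x,x',\mu,\mu'\}$, satisfies $\mu'=1\wedge x'=\theta\wedge\chi$, and
assigns to $x',\mu'$ the time derivatives of $x,\mu$ along $\xi$.

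The set $\sem{\alpha\parallel\beta}Iv$ consists of the runs
$(\tau,w_1\oplus w_2)$ where $\tau$ has nondecreasing timestamps,
$w_1=w_2$ on $\{\mu,\mu'\}$ if both are states, and
\begin{equation}\label{eq:par}
\begin{gathered}
(\tau\pr\Al(\alpha),w_1)\in\sem\alpha Iv,\qquad
(\tau\pr\Al(\beta),w_2)\in\sem\beta Iv,\\
\tau=\tau\pr(\Al(\alpha)\cup\Al(\beta)).
\end{gathered}
\end{equation}
The merge $w_1\oplus w_2$ is $\bot$ if either argument is. Otherwise it is
$w_1$ on $\BV(\alpha)$ and $w_2$ elsewhere.

The formula $\forall z\,\phi$ is true at $v$ if $\phi$ is true at all $v_z^d$
with $d$ of the sort of $z$. The box $[\alpha]\psi$ is true at $v$ if $\psi$ is
true at $w\cdot\tau$ for all finished $(\tau,w)\in\sem\alpha Iv$. The box
$[\alpha]_{\{A,C\}}\psi$ is true at $v$ if, for all $(\tau,w)\in\sem\alpha Iv$,
\begin{itemize}
\item $C$ is true at $v\cdot\tau$ whenever $A$ is true at $v\cdot\tau'$ for all
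$\tau'\prec\tau$, and
\item $\psi$ is true at $w\cdot\tau$ whenever $w\ne\bot$ and $A$ is true at
$v\cdot\tau'$ for all $\tau'\preceq\tau$.
\end{itemize}
A formula is \emph{valid} if it is true for all $I$ and $v$.
\end{definition}

The following basic property of the semantics is stated without proof
in~\cite{BMP}. Appendix~\ref{app:static} proves both lemmas of this section.

\begin{lemma}[Programs denote behaviors]\label{lem:behavior}
The map $\sem\alpha I$ is a behavior for every program $\alpha$ and
interpretation $I$.
\end{lemma}

\subsection{Static Semantics}

The static semantics is that of~\cite{BMP}, phrased by what it means \emph{not}
to be free, accessed, bound, or written.

\begin{definition}[Static semantics]\label{def:static}
For a term or formula $e$ and a program $\alpha$, with $I,v,w$ universally
quantified on the right,
\begin{align*}
z\notin\FV(e)&\iff\sem eIv=\sem eIw\text{ whenever $v=w$ outside $\{z\}$},\\
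\ch\notin\CN(e)&\iff\sem eIv=\sem eIw\text{ whenever }
   v\pr\{\ch\}^\complement=w\pr\{\ch\}^\complement,\\
z\notin\BV(\alpha)&\iff(w\cdot\tau)(z)=v(z)
   \text{ for all finished }(\tau,w)\in\sem\alpha Iv,\\
\ch\notin\CN(\alpha)&\iff\text{no run in $\sem\alpha Iv$ has an event on }\ch.
\end{align*}
\end{definition}

\begin{definition}[Indistinguishability]
A term or formula $e$ \emph{avoids} the set $U\subseteq V\cup\Omega$ if
$(\FV(e)\cup\CN(e))\cap U=\emptyset$. Write $v\approx_Uw$ if
$\sem eIv=\sem eIw$ for all interpretations $I$ and all $e$ that avoid $U$.
\end{definition}

The relation $\approx_U$ is an equivalence, and $v\approx_Uw$ implies
$v\approx_Tw$ for $T\supseteq U$.

\begin{lemma}[Invisible writes]\label{lem:writes}
Each of the following implies $w\approx_Uv$.
\begin{enumerate}
\item $w=v\cdot\tau$, where all events of $\tau$ are on channels in $U$.
\item $w$ differs from $v$ only on finitely many variables, all in $U$.
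\item $w$ differs from $v$ only on real variables in $U$.
\end{enumerate}
\end{lemma}

Items 1 and 2 are Def.\,\ref{def:static} applied repeatedly. Item 3 goes beyond
item 2 only for program constants that change infinitely many variables at
once.

\section{Uniform Substitution for \dLCHP}

A \emph{uniform substitution} $\sigma$ replaces some function and predicate
symbols $s$ by terms of the same sort and by formulas $\sigma s$, respectively.
Reserved nullary function symbols $\ph$ mark the argument positions in
$\sigma s$. If $s$ is real-valued, then $\sem{\sigma s}I_{\ph}^{\bar d}v$ must
be smooth in the real components of $\bar d$ for all $I,v$, where
$I_{\ph}^{\bar d}$ reinterprets $\ph$ as $\bar d$. This is \ref{p:smooth}. Each
program constant $\pc{Y}{\bar z}$ is replaced by a program $\sigma a$, possibly
itself, with
\begin{equation}\label{eq:const}
\BV(\sigma a)\subseteq\bar z\qquad\text{and}\qquad\CN(\sigma a)\subseteq Y.
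\end{equation}

\begin{figure}[t]
\small
\begin{align*}
\sigma^U(z)&\equiv z\\
\sigma^U(s(Y,\bar e))&\equiv
  \{\ph\mapsto\sigma^U(\bar e\push Y)\}^\emptyset(\sigma s)
  &&\text{if $\sigma s$ avoids $U$}\\
\sigma^U(s(Y,\bar e))&\equiv s(\Omega,\sigma^U(\bar e\push Y))
  &&\text{for unreplaced $s$}\\
\sigma^U(\circ(\bar e))&\equiv\circ(\sigma^U(\bar e))
  &&\text{for }{\circ}\in\{\mathit{op},\sim,\neg,\wedge\}\\
\sigma^U((\theta)')&\equiv(\sigma^{V\cup\Omega}(\theta))'\\
\sigma^U(\forall z\,\phi)&\equiv\forall z\,\sigma^{U\cup\{z\}}(\phi)\\
\sigma^U([\alpha]\psi)&\equiv[\sigma^{U,\emptyset}_Z(\alpha)]\sigma^Z(\psi)\\
\sigma^U([\alpha]_{\{A,C\}}\psi)&\equiv
  [\sigma^{U,\emptyset}_Z(\alpha)]_{\{\sigma^Z(A),\sigma^Z(C)\}}\sigma^Z(\psi)
\end{align*}
\hrule
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad}l@{\qquad}l}
\gamma&\sigma^{U,W}_Z(\gamma)&Z\\ \hline
a&\sigma a&U\cup\BV(\sigma a)\cup\CN(\sigma a)\\
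x:=\theta&x:=\sigma^{U\cup W}(\theta)&U\cup\{x\}\\
x:=*&x:=*&U\cup\{x\}\\
?\chi&?\sigma^{U\cup W}(\chi)&U\\
\{x'=\theta\,\&\,\chi\}&
  \{x'=\sigma^{Z\cup W}(\theta)\,\&\,\sigma^{Z\cup W}(\chi)\}&
  U\cup\{x,x',\mu,\mu'\}\\
\ch(h)!\theta&\ch(h)!\sigma^{U\cup W}(\theta)&U\cup\{\ch,h\}\\
\ch(h)?x&\ch(h)?x&U\cup\{\ch,h,x\}\\
\alpha\cup\beta&\sigma^{U,W}_{Z_1}(\alpha)\cup\sigma^{U,W}_{Z_2}(\beta)&
  Z_1\cup Z_2\\
\alpha;\beta&\sigma^{U,W}_{Z_1}(\alpha);\sigma^{Z_1,W}_{Z_2}(\beta)&Z_2\\
\alpha^*&(\sigma^{Z,W}_Z(\alpha))^*&
  \text{as output by }\sigma^{U,W}_Z(\alpha)\\
\alpha\parallel\beta&\sigma^{U,W_\beta}_{Z_1}(\alpha)\parallel
  \sigma^{U,W_\alpha}_{Z_2}(\beta)\quad\text{if \eqref{eq:sync}}&Z_1\cup Z_2
\end{array}
\]
\caption{The substitution algorithm of~\cite{BMP} with \ref{p:ode} and
\ref{p:sync}. The context $W_\gamma$ is
$W\cup(\BV(\sigma^{U,W}(\gamma))\setminus(\{\mu,\mu'\}\cup\VT))$.
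For nullary $s$, the call on $\sigma s$ is omitted.}
\label{fig:subst}
\end{figure}

Figure~\ref{fig:subst} applies $\sigma$ under an input taboo
$U\subseteq V\cup\Omega$. For programs, it also takes a parallel context
$W\subseteq V$ and returns an output taboo $Z$. A call is \emph{defined} if its
recursion finishes with all side conditions met, and \emph{clashes} if one
fails. The push-down $e\push Y$ turns $h$ into the term $h\pr Y$ and
$f(Y_0,\bar e)$ into $f(Y_0\cap Y,\bar e)$, fixes the other variables, and
commutes with $\mathit{op}$ and $(\cdot)'$. Since
$(v\pr Y)\pr Y_0=v\pr(Y_0\cap Y)$, it satisfies
\begin{equation}\label{eq:push}
\sem{e\push Y}Iv=\sem eI(v\pr Y).
\end{equation}
Proviso \ref{p:ode} is the taboo $Z\cup W$ inside differential equations, where
\cite[Fig.\,2]{BMP} prints $U\cup W$. Proviso \ref{p:sync} asks of the result
$\hat\alpha\parallel\hat\beta$ for $\alpha\parallel\beta$ that
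\begin{equation}\label{eq:sync}
\Al(\hat\gamma)\cap K=\Al(\gamma)\cap K\quad\text{for }
\gamma\in\{\alpha,\beta\},\text{ where }K=\CN(\hat\alpha)\cup\CN(\hat\beta).
\end{equation}
If $\Al(\sigma a)=Y$ for all constants, as the syntactic version of the channel
check in~\cite{BMP} demands, then no alphabet changes and \eqref{eq:sync}
holds.

Nothing else is restricted. The clause for unreplaced symbols, implicit
in~\cite{BMP}, is that of the identity replacement. Condition \eqref{eq:const}
is weaker than the original one, which has $\CN(\sigma a)=Y$. Imposing it on
$\sigma$ instead of at each occurrence loses nothing, because replacements for
absent symbols can be deleted.

Like its counterpart in~\cite{BMP}, the next lemma says that the output taboo
covers the effect of a program. Appendix~\ref{app:sound} proves the results of
this section.

\begin{lemma}[Invisible runs]\label{lem:runs}
If $\hat\alpha\equiv\sigma^{U,W}_Z(\alpha)$ is defined, then $U\subseteq Z$.
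For every $(\tau,w)\in\sem{\hat\alpha}Iv$, moreover, $v\cdot\tau'\approx_Zv$
for all $\tau'\preceq\tau$, and $w\cdot\tau\approx_Zw\approx_Zv$ if
$w\ne\bot$.
\end{lemma}

\subsection{Semantic Effect of Uniform Substitution}

Following Platzer~\cite{Platzer17}, substitution is matched by a change of
interpretation that evaluates the replacements in a fixed state.

\begin{definition}[Adjoint]
For an interpretation $I$ and a state $\omega$, the \emph{adjoint}
$J=\sigma^*_\omega I$ agrees with $I$ on unreplaced symbols, and otherwise
\[
J(s)(\bar d)=\sem{\sigma s}I_{\ph}^{\bar d}\,\omega,\qquad
J(a)=\sem{\sigma a}I.
\]
\end{definition}

The adjoint is an interpretation. Smoothness is \ref{p:smooth}, and $J(a)$ is a
behavior by Lemma~\ref{lem:behavior}, which respects $Y$ and $\bar z$ by
\eqref{eq:const} and Def.\,\ref{def:static}.

\begin{lemma}[Substitution]\label{lem:subst}
Let $e$ be a term, formula, or program, and let $\hat e$ be the result of a
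defined call of $\sigma$ on $e$ with input taboo $U$. Then
\[
\sem{\hat e}Iv=\sem e(\sigma^*_\omega I)v
\qquad\text{for all $I$ and all }v\approx_U\omega.
\]
\end{lemma}

\subsection{Uniform Substitution Proof Rule}

Rule \US{} (Fig.\,\ref{fig:rule}) applies when
$\sigma(\phi)\equiv\sigma^\emptyset(\phi)$ is defined. Its soundness is the
case $\omega=v$ of Lemma~\ref{lem:subst}.

\begin{theorem}[Soundness of \US]\label{thm:us}
If $\phi$ is valid and $\sigma(\phi)$ is defined, then $\sigma(\phi)$ is valid.
\end{theorem}

\section{Clashes}\label{sec:clashes}

Each inference below is accepted by the rule as printed in~\cite{BMP}, violates
exactly one proviso, and leads from a valid premise to an invalid conclusion.
So none of the provisos can be omitted. As usual,
$\langle\alpha\rangle\psi\equiv\neg[\alpha]\neg\psi$.

\begin{example}[Differential equations]
For nullary $q$, the formula $q\to\langle\{x'=1\,\&\,q\}\rangle\,x\ge1$ is
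valid. Without \ref{p:ode}, both occurrences of $q$ have the empty taboo, so
$q\mapsto x\le0$ yields
\[ x\le0\to\langle\{x'=1\,\&\,x\le0\}\rangle\,x\ge1, \]
which is false at $x=0$. The original proof already argues as if the taboo were
the larger one.
\end{example}

\begin{example}[Synchronization]
Let $a$ be $\pc{\emptyset}{\emptyset}$. Its only possible finished run from
$v$ is $(\epsilon,v)$, so
\[ \langle a\rangle\true\to\langle a\parallel\ch(h)!0\rangle\true \]
is valid. Let $\sigma a\equiv{?\true}\cup(?\false;\ch(h)!0)$. The send is
unreachable, so $\BV(\sigma a)=\CN(\sigma a)=\emptyset$ and the printed checks
pass. The program $\sigma a$ can finish. But $\ch\in\Al(\sigma a)$, so it
blocks the send of its partner, and $\sigma a\parallel\ch(h)!0$ cannot finish.
The example also refutes the lemma on preservation of synchronization
in~\cite[App.\,B]{BMP}.
\end{example}

\begin{example}[Smoothness]
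The formula $f(0)=0\wedge f(1)=2\to\exists x\,f(x)=1$ is valid because $I(f)$
is continuous. Take symbols $k:\mathbb R\to\mathbb N$ and
$m:\mathbb N\to\mathbb R$, and substitute $f(\bullet)\mapsto m(k(\bullet))$.
The result is false if $m$ is doubling and $k$ is $0$ at $0$ and $1$ elsewhere.
Here the adjoint fails to be an interpretation.
\end{example}

\section{Related Work}

Uniform substitution is due to Church~\cite[\S35,\,40]{Church}. Adjoint
interpretations and the semantic definition of free and bound variables are
taken from Platzer's calculus for differential dynamic logic~\cite{Platzer17}.
Taboos and variations come from his one-pass substitution for
games~\cite{Platzer19}, which has been verified in Isabelle~\cite{AFP}.
Calculi for refinement~\cite{dRL} and for three-player games~\cite{dGL3} adapt
the existing soundness proofs. The later completeness result for
\dLCHP~\cite{complete} uses terms and programs without substitutable symbols.

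The closest work is~\cite{BMP}. The logic, the algorithm, the theorem, and the
adjoint for \dLCHP{} are theirs, and the treatment of merged states below
shortens an argument of theirs. Unlike their proof, the present one never
characterizes which states agree on the accessed part of a history. Their
coincidence lemma is still relevant to the axioms, which are not the subject of
this paper. The saving on synchronization is a consequence of stating
\ref{p:sync}, whereas the other savings come from \ref{o:equiv} and
\ref{o:rec}.

The general tools are familiar. Identifying states that satisfy the same
formulas is standard in modal logic~\cite{HM}. Induction along the calls of a
recursive function is standard in proof assistants~\cite{Krauss} and is, to the
author's recollection, also used in~\cite{AFP}. The symmetry argument for
item~3 of Lemma~\ref{lem:writes} is in the style of equivariance arguments for
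fresh names~\cite{GP}. It covers a case that does not arise with the finitely
many variables of~\cite{Platzer19} and that the induction in~\cite{BMP}, which
adds one variable at a time, does not reach.

\section{Conclusion}

Soundness of uniform substitution for \dLCHP{} follows from one invariant:
evaluation only visits states that the replacements still permitted by the
taboo cannot distinguish from the initial state. With this invariant, appending
an event is as easy to handle as assigning a variable, and one short induction
covers terms, formulas, and programs. The proof also identifies three
conditions that an implementation of the rule has to respect.

\appendix

\section{Details of the Static Semantics}\label{app:static}

\begin{proof}[of Lemma~\ref{lem:behavior}]
Use induction on $\alpha$. Atomic programs denote behaviors by construction,
where $\mu'=1$ keeps time from decreasing. Unions preserve behaviors. For
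$\alpha;\beta$, a prefix of $\tau_1\tau_2$ is a prefix of $\tau_1$ or is
$\tau_1$ followed by a prefix of $\tau_2$, the two time sequences meet at
$u(\mu)$, and both steps change only real variables. This also settles
$\alpha^*$. For $\alpha\parallel\beta$, prefixes project to prefixes, each
event comes from a component, and each final value comes from $w_1$ or $w_2$,
which agree on $\mu$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:writes}]
For items 1 and 2, transitivity reduces the claim to one event on a channel
$\ch\in U$, or to one variable $z\in U$. Appending the event leaves
$v\pr\{\ch\}^\complement$ unchanged. If $e$ avoids $U$, then $\ch\notin\CN(e)$
and $z\notin\FV(e)$, so $e$ keeps its value by Def.\,\ref{def:static}.

For item 3, let $e$ avoid $U$, and let $X\subseteq U\cap\VR$ be the set where
$v$ and $w$ differ. Call a real variable \emph{named} if it is $\mu$ or $\mu'$,
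if it is $x$ or $x'$ for an $x$ occurring in $e$ outside the annotations
$\bar z$, or if it is a member of a finite or a nonmember of a cofinite set
$\bar z\cap\VR$ in $e$. Finitely many variables are named, so by item 2 we may
assume that $X$ contains none of them, and that $X\ne\emptyset$. Each $\bar z$
in $e$ then includes $X$ or is disjoint from it.

Any permutation $\pi$ of $\mathbb R^X$ acts on a state by changing its
$X$-part. Let it act on runs through their final states and fix values, traces,
and $\bot$. Define $\pi I$ like $I$, except that
$(\pi I)(a)(\pi u)=\pi(I(a)(u))$ for the constants $a$ in $e$. This is an
interpretation because $\mu\notin X$ and no $\bar z$ splits $X$. A permutation
can send two distinct points to any two distinct points, so
\begin{itemize}
\item[$(*)$] for any two distinct $X$-parts and any $y\in X$, some $\pi$ makes
them differ exactly at $y$.
\end{itemize}
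By induction on the subexpressions $c$ of $e$,
\[ \sem c(\pi I)(\pi u)=\pi(\sem cIu)\qquad\text{for all }\pi,I,u. \]
For constants, this is the definition of $\pi I$. Every other clause of
Def.\,\ref{def:sem} only copies $X$-parts as a whole. This needs checking only
for the merge in $\alpha\parallel\beta$. If a run of $\alpha$ changes the
$X$-part, then by $(*)$ and the induction hypothesis every $y\in X$ is in
$\BV(\alpha)$. So $\BV(\alpha)$ does not split $X$ either.

Finally, choose $\pi$ by $(*)$ such that $\pi v$ and $\pi w$ differ at a single
$y\in X$. Since $y\notin\FV(e)$, we get
$\sem eIv=\sem e(\pi I)(\pi v)=\sem e(\pi I)(\pi w)=\sem eIw$.\qed
\end{proof}

\section{Soundness of Uniform Substitution}\label{app:sound}

\begin{proof}[of Lemma~\ref{lem:runs}]
The clauses of Fig.\,\ref{fig:subst} only add to taboos. Hence $Z$ includes $U$
and the output taboos of all subprograms. By items 1 and 3 of
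Lemma~\ref{lem:writes}, it suffices to show that runs of $\hat\alpha$ have
events only on channels in $Z$, and that their final states differ from the
initial one only on real variables in $Z$. For $\sigma a$, this holds by
Def.\,\ref{def:static} and Lemma~\ref{lem:behavior}. For the other atomic
programs, $Z$ lists everything that their clause in Def.\,\ref{def:sem} writes.
The property passes to compound programs, because each event of a compound run
belongs to a component run, and a variable that no component run changes stays
unchanged.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:subst}]
Use induction on the number of recursive calls that compute $\hat e$, for all
substitutions, taboos, contexts, $I$, $\omega$, and $v$ at once. Let
$J=\sigma^*_\omega I$ and $v\approx_U\omega$.

\medskip\noindent\emph{1.\ Program constants.}
$\sem{\sigma a}Iv=\sem aJv$ by the definition of $J$.

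\medskip\noindent\emph{2.\ Function and predicate symbols.}
Let $e\equiv s(Y,\bar e)$, $\bar t\equiv\sigma^U(\bar e\push Y)$, and
$\bar d=\sem{\bar t}Iv$. The induction hypothesis and \eqref{eq:push} give
$\bar d=\sem{\bar e}J(v\pr Y)$, so $\sem eJv=J(s)(\bar d)$. If $s$ is
unreplaced, this is $I(s)(\bar d)=\sem{\hat e}Iv$. Otherwise,
\[
\sem{\hat e}Iv=\sem{\sigma s}I_{\ph}^{\bar d}\,v
 =\sem{\sigma s}I_{\ph}^{\bar d}\,\omega=J(s)(\bar d).
\]
The first equation is the induction hypothesis for the call
$\{\ph\mapsto\bar t\}^\emptyset(\sigma s)$, whose adjoint at $v$ is
$I_{\ph}^{\bar d}$. It is trivial for nullary $s$. The second is the definition
of $v\approx_U\omega$, as $\sigma s$ avoids $U$.

\medskip\noindent\emph{3.\ All other constructs except $\parallel$.}
Here $\hat e$ has the same outermost construct as $e$. Each immediate
subexpression $c$ is turned into $\hat c$ under an input taboo $T\supseteq U$.
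Since $v\approx_T\omega$, the induction hypothesis gives
\begin{equation}\label{eq:ih}
\sem{\hat c}Iu=\sem cJu\qquad\text{for all }u\approx_Tv.
\end{equation}
The semantic clause for $e$ at $v$ uses the interpretation only through the
meanings of these subexpressions in the states listed below. Variables,
$x:=*$, and $\ch(h)?x$ do not use it at all. So it suffices to check that every
listed state is $\approx_Tv$.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
&$e$&$c$&$T$&states\\ \hline
(a)&$\mathit{op}$, $\sim$, $\neg$, $\wedge$, $\cup$&all&$U$&$v$\\
&$x:=\theta$, $?\chi$, $\ch(h)!\theta$&$\theta,\chi$&$U\cup W$&$v$\\
&boxes, $\alpha;\beta$&$\alpha$&$U$&$v$\\ \hline
(b)&$(\theta)'$&$\theta$&$V\cup\Omega$&$v_x^d$\\
&$\forall z\,\phi$&$\phi$&$U\cup\{z\}$&$v_z^d$\\
&$\{x'=\theta\,\&\,\chi\}$&$\theta,\chi$&$Z\cup W$&
  $v$ changed on $x,x',\mu,\mu'$\\ \hline
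(c)&boxes&$A,C,\psi$&$Z$&$v\cdot\tau'$, $w\cdot\tau$\\
&$\alpha;\beta$&$\beta$&$Z_1$&$w$\\ \hline
(d)&$\alpha^*$&$\alpha$&$Z$&those reached from $v$ by iteration
\end{tabular}
\end{center}
Block (a) is reflexivity, and (b) is item 2 of Lemma~\ref{lem:writes}. In (c),
$\tau'\preceq\tau$, and $(\tau,w)$ ranges over the runs from $v$, with
$w\ne\bot$ where $w$ is used. By (a), these runs are the same for $\hat\alpha$
under $I$ and for $\alpha$ under $J$, so Lemma~\ref{lem:runs} applies. For (d),
let $u\approx_Zv$. The runs of the body from $u$ are the same on both sides by
\eqref{eq:ih}, and their final states are $\approx_Zu$ by Lemma~\ref{lem:runs}.
So iteration never leaves the class of $v$.

\medskip\noindent\emph{4.\ Parallel composition.}
The induction hypothesis gives $\sem{\hat\gamma}Iv=\sem\gamma Jv$ for
$\gamma\in\{\alpha,\beta\}$. On either side, \eqref{eq:par} puts every event of
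$\tau$ into one of these component runs, hence on a channel in
$K=\CN(\hat\alpha)\cup\CN(\hat\beta)$. By \eqref{eq:sync}, the old and new
alphabets project such a $\tau$ alike. So both sides admit the same triples
$(\tau,w_1,w_2)$, and it remains to compare the merges of states $w_1,w_2$.

The induction hypothesis, with $\omega$ taken to be the initial state, shows
that every run of $\hat\alpha$ in any interpretation is a run of $\alpha$ in
some interpretation. Thus $\BV(\hat\alpha)\subseteq\BV(\alpha)$, and the merges
can differ only at $z\in\BV(\alpha)\setminus\BV(\hat\alpha)$. There,
$w_1(z)=w_2(z)$. For $\mu$ and $\mu'$, the semantics requires this, and
non-real variables are unchanged by Lemma~\ref{lem:behavior}. Any other such
$z$ lies outside $\BV(\hat\alpha)$ and, by well-formedness, outside
$\BV(\beta)$, so $w_1(z)=v(z)=w_2(z)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:us}]
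For any $I$ and $v$, Lemma~\ref{lem:subst} with $\omega=v$ gives
$\sem{\sigma(\phi)}Iv=\sem\phi(\sigma^*_vI)v$. This is true because $\phi$ is
valid and $\sigma^*_vI$ is an interpretation.\qed
\end{proof}

\end{document}
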